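\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Mini}{\mathcal{M}}
\newcommand{\Ratio}{\mathfrak{C}}
\newcommand{\rate}{\mathfrak{m}}
\newcommand{\ts}{\theta^\star}
\newcommand{\mle}{\widehat{\theta}}
\DeclareMathOperator{\sign}{sign}

\title{\Large\bfseries Mean estimation over $\ell_p$ balls:\\
An elementary proof of when the MLE is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aolaritei, Jordan, Pathak, and Ulichney showed that the maximum likelihood
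estimator (MLE) of a Gaussian mean in an $\ell_p$ ball of $\R^d$ attains the
minimax rate when $p\le 1+\frac{1}{1+\log d}$ or $p\ge2$, and misses it over a
wide range of noise levels in between. We give a short, self-contained proof of
both statements, with universal constants. Optimality follows from one scalar
inequality, which treats the sparse, non-convex, and convex cases together.
Suboptimality follows from the optimality condition of the projection at two
coordinates, together with Chebyshev's inequality for a binomial count. No
Gaussian widths, concentration of measure, or order statistics are needed. The
same two arguments determine the worst-case risk of the MLE up to universal
constants, uniformly in $p$.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of a vector in $\R^d$ from a single noisy
observation,
\begin{equation}\label{eq:model}
Y=\ts+\sigma\xi,\qquad\text{where}\quad \ts\in\Theta
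\quad\text{and}\quad \xi\sim\mathsf{N}(0,I_d).
\end{equation}
For $p\in(0,\infty]$, the parameter set $\Theta$ is the unit ball
$\B_p^d=\{\theta:\|\theta\|_p\le1\}$. For $p=0$, it is the set $\B_0^d(s)$ of
vectors with at most $s$ nonzero entries, where $s\in\{1,\dots,d\}$. The maximum
likelihood estimator (MLE) is a point $\mle=\Pi_\Theta(Y)$ of $\Theta$ nearest to
$Y$ in Euclidean distance. When $p<1$, ties may be broken by any measurable rule.

\subsection{The dichotomy for the MLE}

The worst-case risk of the MLE, the minimax risk, and their \emph{competitive
ratio} are
\[
\Risk=\sup_{\ts\in\Theta}\E\|\mle-\ts\|_2^2,\qquad
\Mini=\inf_{\widetilde\theta}\sup_{\ts\in\Theta}
\E\|\widetilde\theta(Y)-\ts\|_2^2,\qquad
\Ratio=\frac{\Risk}{\Mini}\ge1 .
\]
Donoho and Johnstone~\cite{DJ94} found that linear estimators can be far from
minimax when $p<2$, while thresholding attains the minimax rate. Aolaritei,
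Jordan, Pathak, and Ulichney~\cite{AJPU25} asked where the MLE stands, and proved
a dichotomy. The ratio $\Ratio$ is bounded at every noise level if $p\ge2$, or if
$p$ is at most
\[
\underline p(d)=1+\frac{1}{1+\log d}.
\]
For the norm indices in between, it diverges over a wide range of noise levels.

Their proof of optimality uses separate arguments for $p=0$, for $0<p<1$, and for
$1\le p\le\underline p(d)$, the last two resting on sharp estimates of local
Gaussian widths. Their proof of suboptimality uses two separate lower bounds,
each with its own estimates for Gaussian order statistics.

\subsection{Overview of our results}

We reprove the whole dichotomy (Theorems~\ref{thm:opt} and~\ref{thm:sub}) from
one upper bound and one lower bound, each obtained by looking at individual
coordinates.

\paragraph{The upper bound:}
The squared error of the MLE is at most a sum of $d$ scalar quadratics. Sorting
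them according to whether $|\xi_i|$ exceeds a threshold gives a bound of the form
that is familiar from thresholding estimators. Convexity plays no role.

\paragraph{The lower bound:}
For $1<p<2$, the MLE shrinks every coordinate by the same rule, whose strength is
a Lagrange multiplier. If $m$ observations are large, the constraint forces one
of them to be shrunk to at most $m^{-1/p}$. This one coordinate shows that the
multiplier is large, so the signal is shrunk heavily as well. It remains only to
count the large observations.

\medskip
These bounds also yield the exact order of $\Risk$ for $1<p<2$
(Theorem~\ref{thm:sharp}), which~\cite{AJPU25} determines up to a factor that
grows as $p\downarrow1$.

\subsection{Organization and notation}

\paragraph{Organization:}
Section~\ref{sec:main} states the results, Section~\ref{sec:discussion} relates
them to earlier work, and Section~\ref{sec:proofs} proves them.
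Appendix~\ref{sec:minimax} gives a short derivation of the classical minimax
rates, so that no step depends on an outside result beyond textbook facts.

\paragraph{Notation:}
The constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ are universal. We
write $f\gg g$ when $f/g\to\infty$, and use $\wedge$ and $\vee$ for minimum and
maximum. For $p>1$, the conjugate exponent is $q=p/(p-1)$. We set $0^0=0$, so
that $\sum_i|\theta_i|^0$ counts the nonzero entries of $\theta$.

\section{Main results}\label{sec:main}

\subsection{Characterizing the risk of the MLE}

For $0<p<2$, call the noise \emph{moderate} if
$d^{-1/p}<\sigma<(1+\log d)^{-1/2}$, and put
\[
N=d\sigma^p\qquad\text{and}\qquad L=\log(\e N).
\]
In moderate noise we have $\sigma<1$, $\,1<N<d$, and
$1<L\le N\wedge(1+\log d)$.

\paragraph{The minimax rate:}
Define
\begin{equation}\label{eq:rate}
\rate=\begin{cases}
\sigma^2s\log(\e d/s) & \text{if } p=0,\\
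(\sigma^2L)^{1-p/2} & \text{if } 0<p<2 \text{ and the noise is moderate},\\
\sigma^2d\wedge(1\vee d^{1-2/p}) & \text{otherwise}.
\end{cases}
\end{equation}
It is classical that $\Mini\asymp\rate$; see~\cite{DJ94}
and~\cite[Theorem~11.7]{Joh19}. Uniformity in $p$ matters here, and in
Appendix~\ref{sec:minimax} we verify that, for all values of the parameters,
\begin{equation}\label{eq:minimax}
\rate/48\le\Mini\le133\,\rate .
\end{equation}

The next two statements are Theorems~1 and~2 of~\cite{AJPU25}.

\begin{theorem}[Where the MLE is rate-optimal]\label{thm:opt}
Let $d\ge1$ and $\sigma>0$. We have $\Ratio\asymp1$ in each of the following
cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $p\in[2,\infty]$;
\item $0<p\le\underline p(d)$;
\item $\underline p(d)<p<2$, and either $\sigma\le d^{-1/p}$ or
$\sigma\ge(1+\log d)^{-1/2}$;
\item $p=0$, with any $s\in\{1,\dots,d\}$.
\end{enumerate}
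\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-opt}.

\begin{theorem}[Where the MLE is rate-suboptimal]\label{thm:sub}
Let $d\to\infty$, and let $\sigma=\sigma(d)$ satisfy $\sigma^2\log d\to0$. Then
$\Ratio\to\infty$ in each of the following cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $p\in(1,2)$ is fixed and $d\sigma^p\to\infty$;
\item $p=p(d)\ge\underline p(d)$, $\limsup_{d\to\infty}p(d)<2$, and
$d\sigma^p\gg d^{2-p}(1-\frac1p)^{p/2}$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-sub}. In case~(ii), the
statement in~\cite{AJPU25} asks that $p(d)$ be separated from $\underline p(d)$;
we need only the weaker condition $p(d)\ge\underline p(d)$.

Theorem~\ref{thm:opt} gives the order of $\Risk$ except when $1<p<2$ and the
noise is moderate. In that range, put
\begin{equation}\label{eq:rhoW}
\rho=N^{1/q}=d^{1/q}\sigma^{p-1}
\qquad\text{and}\qquad
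W=\sigma d^{1/q}\sqrt{q\wedge L}.
\end{equation}

\begin{theorem}[The exact order of the risk]\label{thm:sharp}
If $1<p<2$ and the noise is moderate, then
\[
\Risk\asymp1\wedge W
\qquad\text{and}\qquad
\rate^{-1}\wedge\sqrt\rho\;\lesssim\;\Ratio\;\lesssim\;\rate^{-1}\wedge\rho^2 .
\]
In particular, along any sequence of such triples $(\sigma,p,d)$, we have
$\Ratio\to\infty$ if and only if $\rate\to0$ and $\rho\to\infty$.
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-sharp}. For example, if
$\sigma=d^{-1/2}$ and $1<p(d)\le3/2$, then the ratio diverges precisely when
$(p-1)\log d\to\infty$.

\subsection{A closer look at the two bounds}

All three theorems come from the following two propositions.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $\alpha\in[0,1]$, and suppose that $\sum_i|\theta_i|^\alpha\le A$ for all
$\theta\in\Theta$. Then, for every $\ell>0$,
\[
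\Risk\le128\,A\,(\sigma^2\ell)^{1-\alpha/2}+12\,\sigma^2d\,\e^{-\ell}.
\]
\end{proposition}

\noindent The proof is in Section~\ref{sec:proof-upper}.

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that $1<p<2$, the noise is moderate, and $L\ge9$. Then there is an
explicit $\ts=(a,\dots,a,0,\dots,0)\in\B_p^d$ at which
\[
\E\|\mle-\ts\|_2^2\ge\frac{1\wedge W}{448}.
\]
\end{proposition}

\noindent The proof is in Section~\ref{sec:proof-lower}. It rests on a
deterministic fact, proved in Section~\ref{sec:proof-shrink}.

\begin{lemma}[Many large entries force shrinkage]\label{lem:shrink}
Let $1<p<2$, $y\in\R^d$, and $x=\Pi_{\B_p^d}(y)$. Let $m,\tau,a>0$ satisfy
\[
\tau\ge2m^{-1/p}\qquad\text{and}\qquad a^{2-p}\le\tfrac12\tau m^{1/q}.
\]
If at least $m$ entries of $y$ are greater than or equal to $\tau$, then
$x_i\le a/2$ for every $i$ with $y_i\le a$.
\end{lemma}

Here is how the lemma produces $W$. Roughly $d\e^{-t^2}$ observations, or more,
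exceed $\tau=\sigma t$. So we may take $a^{2-p}$ of order
$\sigma d^{1/q}\,t\e^{-t^2/q}$, and a signal with $a^{-p}$ entries equal to $a$
then incurs squared error of order $a^{2-p}$. The best level is $t^2\asymp q$,
but the condition $\tau\ge2m^{-1/p}$ limits us to $t^2\lesssim L$.

\section{Discussion}\label{sec:discussion}

\subsection{Consequences for general radii and for \texorpdfstring{$n$}{n} observations}

Let $p>0$, and suppose that we observe $n$ independent draws from
$\mathsf{N}(\ts,\nu^2I_d)$ with $\|\ts\|_p\le r$. The sample mean is sufficient,
and the MLE is its projection onto $r\B_p^d$. Dividing by $r$ returns us to the
model~\eqref{eq:model} with $\sigma=\nu/(r\sqrt n)$, and divides both risks by
$r^2$. All three theorems therefore carry over, as do the corollaries drawn from
the first two in~\cite[Sections~3.1--3.2]{AJPU25}.

\subsection{Connections with prior work}

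\paragraph{The original proof:}
The closest work is~\cite{AJPU25}, to which Theorems~\ref{thm:opt}
and~\ref{thm:sub} are due. For optimality, that paper bounds a maximum over
supports when $p=0$. When $0<p<1$, it compares the localized ball with hulls of
sparse vectors. When $p$ is just above $1$, it combines a width estimate of
Gordon, Litvak, Mendelson, and Pajor~\cite{GLMP07} with the Gaussian Poincar\'e
inequality. Proposition~\ref{prop:upper} replaces all three arguments.

For suboptimality, we keep the plan of~\cite{AJPU25}: take a flat sparse signal,
show that the Lagrange multiplier is large, and deduce that the signal is shrunk
by half. The difference lies in the middle step. That paper uses a small-ball
estimate for $\|\xi\|_q$ in one range of noise levels. In the other range, it
selects a constant fraction of the coordinates by pigeonholing, and controls the
resulting trimmed sum through order statistics and the Poincar\'e and
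Paley--Zygmund inequalities. We pigeonhole only among the large observations and
keep a single coordinate. This handles both ranges at once and removes those
estimates. It also closes the gap between the bounds
$1\wedge\sigma d^{1/q}\lesssim\Risk\lesssim1\wedge\sigma\sqrt q\,d^{1/q}$ obtained
there for $\underline p(d)<p<2$.

\paragraph{Upper bounds for least squares:}
Retaining a negative quadratic term in place of localization is the ``offset''
device of Rakhlin and Sridharan~\cite{RS14} and Liang, Rakhlin, and
Sridharan~\cite{LRS15}. Splitting the noise at a fixed level is standard in the
analysis of thresholding~\cite{DJ94,Joh19}. Proposition~\ref{prop:upper} combines
these two ideas. Raskutti, Wainwright, and Yu~\cite{RWY11} analyzed least squares
over $\ell_p$ balls with $p\le1$ in linear regression, with $\log d$ in place
of~$L$.

\paragraph{Suboptimality and pointwise risk:}
Chatterjee~\cite{Cha14} described the pointwise risk over a convex set through
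local Gaussian widths. Building on this, Prasadan and Neykov~\cite{PN24} proved
suboptimality for fixed $p\in(1,2)$ at a particular noise level. More recently,
Shang~\cite{Sha26} obtained matching pointwise bounds for convex $\ell_p$
ellipsoids by replacing the random multiplier with the solution of a
deterministic equation. Those bounds say more about individual signals than ours.
However, their constants depend on $p$ and they require convexity, so they do not
yield the uniform statements above.

\section{Proofs}\label{sec:proofs}

Write $\Delta=\mle-\ts$. Expanding $\|\mle-Y\|_2^2\le\|\ts-Y\|_2^2$ gives the
basic inequality
\begin{equation}\label{eq:basic}
\|\Delta\|_2^2\le2\sigma\langle\xi,\Delta\rangle .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{sec:proof-opt}

By~\eqref{eq:minimax}, it suffices to show that $\Risk\lesssim\rate$. We go
through the three lines of~\eqref{eq:rate}.

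\paragraph{The case $p=0$:}
Proposition~\ref{prop:upper} with $\alpha=0$, $A=s$, and $\ell=\log(\e d/s)\ge1$
gives $\Risk\le128\,\rate+5\sigma^2s\le133\,\rate$.

\paragraph{The case of moderate noise, with $0<p\le\underline p(d)$ and $p<2$:}
We apply Proposition~\ref{prop:upper} with $\ell=L$, so that its last term is at
most $5\sigma^{2-p}$. If $p\le1$, the choice $\alpha=p$, $A=1$ gives
$\Risk\le133\,\rate$.

For any $p\in(1,2)$, H\"older's inequality allows $\alpha=1$ and $A=d^{1/q}$.
Since $\sigma d^{1/q}=\sigma^{2-p}\rho$ and $\rho,L\ge1$, we obtain
\begin{equation}\label{eq:upper}
\Risk\le133\,\sigma d^{1/q}\sqrt L,
\qquad\text{where}\qquad
\sigma d^{1/q}\sqrt L=\rho\,L^{(p-1)/2}\,\rate\le\rho^2\,\rate .
\end{equation}
The last step uses $L\le N$ and $(p-1)/2\le1/q$. If $p\le\underline p(d)$, then
$\log\rho\le(p-1)\log d\le1$, and hence $\Risk\le133\e^2\,\rate$.

\paragraph{The remaining cases:}
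Inequality~\eqref{eq:basic} and Cauchy--Schwarz give $\Risk\le4\sigma^2d$. Also,
every $\theta\in\B_p^d$ has $\|\theta\|_2^2\le1\vee d^{1-2/p}$, so
$\Risk\le4(1\vee d^{1-2/p})$. Thus $\Risk\le4\,\rate$. \qed

\subsection{Proof of Theorem~\ref{thm:sub}}\label{sec:proof-sub}

For $1<p<2$ and moderate noise, we have $\rate\le\sigma^{2-p}\sqrt L$ and
$L/q\le1+\log\rho\le\rho$. Therefore
\begin{equation}\label{eq:lower}
\frac{W}{\rate}\ge\rho\sqrt{1\wedge\frac qL}\ge\sqrt\rho .
\end{equation}

We claim that $\rho\to\infty$ in both cases of the theorem. This is immediate in
case~(i). In case~(ii), the last hypothesis says that
$\sigma\sqrt q\,d^{1/q}\to\infty$. Since $q\le2+\log d$, we have
$\sigma\sqrt q\to0$, and so $d^{1/q}\to\infty$. For large $d$ we have
$\sigma\ge q^{-1/2}d^{-1/q}$, and $q^{(p-1)/2}\le q^{1/q}\le2$ then gives
\[
\rho=d^{1/q}\sigma^{p-1}\ge\tfrac12\,(d^{1/q})^{2-p}\to\infty .
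\]

In both cases, then, $N=\rho^q\to\infty$, so eventually the noise is moderate and
$L\ge9$. Moreover, $\rate\le(\sigma^2(1+\log d))^{1-p/2}\to0$.
Proposition~\ref{prop:lower} with~\eqref{eq:minimax} and~\eqref{eq:lower} now
gives
\[
\Ratio\gtrsim\frac{1\wedge W}{\rate}\ge\rate^{-1}\wedge\sqrt\rho\to\infty .
\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof-sharp}

By~\eqref{eq:basic} and H\"older's inequality,
$\|\Delta\|_2^2\le4\sigma\|\xi\|_q$. Hence, as in~\cite{AJPU25},
\[
\Risk\le4\sigma\,(d\,\E|\xi_1|^q)^{1/q}\lesssim\sigma d^{1/q}\sqrt q .
\]
Together with~\eqref{eq:upper} and $\Risk\le4$, this gives
$\Risk\lesssim1\wedge W$. The reverse inequality is Proposition~\ref{prop:lower}
when $L\ge9$. When $L<9$, we have $\rho^2\le N\le\e^8$, so~\eqref{eq:upper}
and~\eqref{eq:minimax} give $W\le\e^8\,\rate\lesssim\Mini\le\Risk$. The bounds on
$\Ratio$ follow because $\sqrt\rho\le W/\rate\le\rho^2$, by~\eqref{eq:upper}
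and~\eqref{eq:lower}. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:proof-upper}

Doubling~\eqref{eq:basic} and subtracting $\|\Delta\|_2^2$ gives
\[
\|\Delta\|_2^2\le\sum_{i=1}^d\big(4\sigma\xi_i\Delta_i-\Delta_i^2\big).
\]
Put $t=2\sqrt\ell$. The $i$th summand is always at most $4\sigma^2\xi_i^2$. If
$|\xi_i|\le t$, it is also at most
\[
|\Delta_i|\,\big(4\sigma t-|\Delta_i|\big)
\le(4\sigma t)^{2-\alpha}|\Delta_i|^\alpha,
\]
because the left side is positive only when $0<|\Delta_i|<4\sigma t$. Since
$|u-v|^\alpha\le|u|^\alpha+|v|^\alpha$, we have
$\sum_i|\Delta_i|^\alpha\le2A$. Therefore
\[
\|\Delta\|_2^2\le2A\,(8\sigma\sqrt\ell)^{2-\alpha}
+4\sigma^2\sum_{i=1}^d\xi_i^2\,\1\{|\xi_i|>t\}.
\]
To finish, take expectations and use
\begin{equation}\label{eq:tail}
\E\big[\xi_1^2\,\1\{|\xi_1|>2\sqrt\ell\}\big]
\le\e^{-\ell}\,\E\big[\xi_1^2\e^{\xi_1^2/4}\big]
=2^{3/2}\e^{-\ell}\le3\e^{-\ell}.
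\end{equation}
\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:proof-lower}

\paragraph{Choosing the signal:}
Set
\[
t=\sqrt{\frac{q\wedge L}{2}},\qquad
m=\frac{d\e^{-t^2}}{8},\qquad
a^{2-p}=1\wedge\frac{\sigma t\,m^{1/q}}{2},\qquad
k=\lfloor a^{-p}\rfloor .
\]
We have $t\ge1$ and $m\sigma^p\ge\e^{L/2-1}/8\ge4$. Hence $m\ge4$ and
$\sigma t\ge2m^{-1/p}$, so that $m$, $\tau=\sigma t$, and $a$ meet the two
conditions of Lemma~\ref{lem:shrink}. It also follows that
$a^{2-p}\ge m^{1/q-1/p}=m^{-(2-p)/p}$, whence $1\le k\le m\le d$. Let $\ts$ have
its first $k$ entries equal to $a$ and the others equal to zero. Then
$\ts\in\B_p^d$.

\paragraph{Counting the large observations:}
Using $(t+u)^2/2\le t^2+u^2$, we find
\[
\P\{\xi_1\ge t\}=\int_0^\infty\frac{\e^{-(t+u)^2/2}}{\sqrt{2\pi}}\,du
\ge\frac{\e^{-t^2}}{\sqrt8}.
\]
Since $d\ge4$, the binomial variable $Z=\#\{j\ge2:\xi_j\ge t\}$ has mean
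$\mu\ge2m\ge8$. Its variance is at most $\mu$, so Chebyshev's inequality gives
$\P\{Z<m\}\le4/\mu\le1/2$. By independence, the event
$\{Z\ge m,\ \xi_1\le0\}$ has probability at least $1/4$.

\paragraph{Completing the proof:}
On this event $Y_1\le a$, and at least $m$ entries of $Y$ are at least
$\sigma t$, because $\ts$ has no negative entries. Lemma~\ref{lem:shrink} gives
$\mle_1\le a/2$. By symmetry, the first $k$ coordinates have equal risks, and
$k\ge a^{-p}/2$. Hence
\[
\E\|\mle-\ts\|_2^2\ge k\cdot\frac14\cdot\frac{a^2}{4}\ge\frac{a^{2-p}}{32}.
\]
Finally, $t^2\le q/2$ and $q\ge2$ imply $m^{1/q}\ge d^{1/q}/\sqrt{8\e}$. Thus
$\sigma t\,m^{1/q}/2\ge W/(8\sqrt\e)\ge W/14$, and so
$a^{2-p}\ge(1\wedge W)/14$. \qed

\subsection{Proof of Lemma~\ref{lem:shrink}}\label{sec:proof-shrink}

Either $x=y$, or $y-x$ is an outward normal at $x$ to the $C^1$ surface
$\{z:\sum_i|z_i|^p=1\}$. In both cases there is a $\lambda\ge0$ such that, for
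all $i$,
\[
y_i=f(x_i),\qquad\text{where}\quad f(u)=u+\lambda\sign(u)\,|u|^{p-1}.
\]
The function $f$ is strictly increasing. Since $\sum_j|x_j|^p\le1$, one of the
indices $j$ with $y_j\ge\tau$ has $x_j\le m^{-1/p}$. Consequently,
\[
\tau\le f(m^{-1/p})\le\tau/2+\lambda m^{-1/q},
\]
so $\lambda\ge\tau m^{1/q}/2\ge a^{2-p}$. It follows that
$f(a/2)\ge a/2+2^{1-p}a\ge a$. Thus $y_i\le a$ implies $x_i\le a/2$. \qed

\appendix

\section{Background: the minimax rate over \texorpdfstring{$\ell_p$}{lp} balls}
\label{sec:minimax}

We prove~\eqref{eq:minimax}. The tools are the standard ones, namely soft
thresholding and a prior made of independent blocks~\cite{DJ94,Joh19}.

\paragraph{Upper bound:}
For the first and third lines of~\eqref{eq:rate}, use $\Mini\le\Risk$ and the
bounds on $\Risk$ in Section~\ref{sec:proof-opt}, which were derived
without~\eqref{eq:minimax}. For the second line, let $t=2\sqrt L$ and
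$\eta_i=\sign(Y_i)(|Y_i|-\sigma t)_+$. We always have
$|\eta_i-\ts_i|\le\sigma t+\sigma|\xi_i|$. If $|\xi_i|\le t$, then in addition
$\eta_i$ lies between $0$ and $\ts_i$, so the error is at most
$|\ts_i|\wedge2\sigma t$. Hence
\[
(\eta_i-\ts_i)^2\le(2\sigma t)^{2-p}|\ts_i|^p
+4\sigma^2\xi_i^2\,\1\{|\xi_i|>t\}.
\]
Summing over $i$ and using~\eqref{eq:tail} gives
$\Mini\le16\,\rate+5\sigma^{2-p}\le21\,\rate$.

\paragraph{Lower bound:}
Let $k\in\{1,\dots,d\}$ and $0<a\le\sigma\sqrt{\log(\e d/k)}$. Suppose that
$\Theta$ contains every vector in $[0,a]^d$ with at most $k$ nonzero entries. We
claim that
\begin{equation}\label{eq:spike}
\Mini\ge ka^2/24 .
\end{equation}
Put $n=\lfloor d/k\rfloor$ and $b=a/\sqrt3$. Since
$\log(\e d/k)\le3\log(n+1)$, we have $\e^{b^2/\sigma^2}\le n+1$. Take $k$
disjoint blocks of $n$ coordinates, and set any other coordinates to zero.
Independently in each block, let the signal vanish with probability $1/2$, and
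otherwise let it have a single entry $b$ at a uniformly random position. The
Bayes risk of this prior is $k$ times that of one block.

In one block, let $f_0$ and $f_1$ be the densities of the observation under these
two alternatives. A direct calculation gives
\[
\int\frac{(f_1-f_0)^2}{f_0}=\frac{\e^{b^2/\sigma^2}-1}{n}\le1 .
\]
By Cauchy--Schwarz, $\int|f_1-f_0|\le1$, so $\int f_0\wedge f_1\ge1/2$. An
estimate with Euclidean norm $T$ has loss $T^2$ under the first alternative, and
at least $(T-b)^2$ under the second. Its Bayes risk is therefore at least
\[
\frac12\int\big(T^2+(T-b)^2\big)\,(f_0\wedge f_1)\ge\frac{b^2}{8}
=\frac{a^2}{24},
\]
which proves~\eqref{eq:spike}. It remains to choose $(k,a)$:
\begin{itemize}[nosep]
\item If $p=0$, take $k=s$ and $a^2=\sigma^2\log(\e d/s)$.
\item If $p\ge2$, or if $0<p<2$ and $\sigma\le d^{-1/p}$, take $k=d$ and
$a=\sigma\wedge d^{-1/p}$.
\item If $0<p<2$ and $\sigma\ge(1+\log d)^{-1/2}$, take $k=a=1$.
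\item If $0<p<2$ and the noise is moderate, take $a=\sigma\sqrt L<1$ and
$k=\lfloor a^{-p}\rfloor$. Then $k\le\sigma^{-p}<d$, so $\log(\e d/k)\ge L$.
\end{itemize}
Each choice is admissible and has $ka^2\ge\rate/2$. Hence $\Mini\ge\rate/48$.
\qed

\end{document}
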